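\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
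\newtheorem{rem}[thm]{Remark}

\title[Motives via a common modification]{Motives of birational hyper-K\"ahler manifolds\\ via a common modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that the cohomological motive of a projective hyper-K\"ahler manifold, as a commutative algebra in $\SH(\C)$, is the same for all of its hyper-K\"ahler birational models. The proof uses motivic spectra only over schemes. It does not invoke nearby cycles, local acyclicity, or dualizability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main result}
The purpose of this note is to simplify the proof of the following theorem of Wu \cite{Wu26}.

\begin{alphthm}\label{thm:A}
Suppose that $p\colon X\to\Spec\C$ and $p'\colon X'\to\Spec\C$ are projective irreducible holomorphic symplectic manifolds, and that $X$ is birational to $X'$. There exists an equivalence
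\[
a\colon p'_*\one_{X'}\xrightarrow{\simeq}p_*\one_X
\qquad\text{in }\CAlg(\SH(\C)).
\]
It induces an equivalence of $E_\infty$-algebras $\K(X')\simeq\K(X)$, and hence an isomorphism of graded rings $\K_*(X')\cong\K_*(X)$ with integral coefficients.
\end{alphthm}

The analogue for singular cohomology comes from Huybrechts's deformation theorem \cite[Theorem~4.6]{Huy99}. Rie{\ss} made the deformations algebraic and deduced the analogue for Chow rings \cite[Proposition~2.1 and Theorem~3.2]{Rie14}. Her two families over a pointed curve have special fibers $X$ and $X'$, and they agree away from the marked point. The first is projective, but the second is only an algebraic space.

Wu's proof, the only earlier one known to us, starts from these families. It shows that the second is proper by Nagata compactification for algebraic spaces \cite{CLO12}, and that its relative motive is dualizable by the six operations for algebraic spaces \cite{Cho24}. It then lifts Ayoub's unipotent nearby cycle functor \cite{Ayo07} to commutative algebras, and evaluates it on dualizable objects by the local acyclicity results of Jin and Yang \cite{JY}. We keep Rie{\ss}'s families and dispense with these four tools.

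\subsection*{The geometric input}
We compare the two families through a scheme that dominates both. A \emph{common modification} for $X$ and $X'$ is a diagram
\[
Z\xleftarrow{\ f\ }W\xrightarrow{\ f'\ }Z'
\]
over $\A^1$. Here $Z$ and $Z'$ are algebraic spaces, smooth over $\A^1$, with zero fibers $X$ and $X'$; the space $W$ is a scheme; and $f$ and $f'$ are proper and are isomorphisms over $\Gm$. The families need not be proper, which allows us to take the affine line as the base. In the hyper-K\"ahler case, $W$ is a blow-up of Rie{\ss}'s projective family.

\begin{alphthm}[Specialization along a common modification]\label{thm:B}
Let $p\colon X\to\Spec k$ and $p'\colon X'\to\Spec k$ be smooth proper schemes over a field $k$. If they admit a common modification, then $p'_*\one_{X'}\simeq p_*\one_X$ in $\CAlg(\SH(k))$.
\end{alphthm}

\subsection*{Summary of the proof}
For a scheme $S$ over $\A^1$, consider the algebra $N_S=i^*j_*\one$ on the zero fiber, where $i$ and $j$ are the inclusions of that fiber and of its complement. Put $R=N_{\A^1}$. Smooth and proper base change show that the pushforward of $N_W$ to the point can be computed on either $X$ or $X'$. This gives an equivalence of $R$-algebras
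\[
p_*\one_X\otimes R\simeq p'_*\one_{X'}\otimes R.
\]
The algebra $R$ is the cohomology of $\Gm$, so evaluation at $1$ is an algebra map $R\to\one$. Extending scalars along it cancels $R$.

Section~\ref{sec:augmentation} constructs the map $R\to\one$, and Section~\ref{sec:specialization} proves Theorem~\ref{thm:B}. Section~\ref{sec:HK} constructs $W$ and deduces Theorem~\ref{thm:A}. Algebraic spaces are handled by two classical facts, (G1) and (G2) below, which are already ingredients of \cite{Cho24} and \cite{CLO12}, respectively.

\subsection*{Acknowledgements}
Theorem~\ref{thm:A}, and the plan of proving it by specializing commutative algebras along Rie{\ss}'s families, are due to Wu. The connectedness argument in Proposition~\ref{prop:geometry} is adapted from \cite[Proposition~5.1]{Wu26}. The description of $R$ is well known, and it plays a similar role for rigid analytic motives \cite{AGV22}. Extension of scalars of $i^*j_*$ along $R\to\one$ is how Cass, van den Hove, and Scholbach, following Campbell, construct unipotent nearby cycles for motivic sheaves \cite[Section~3]{CHS24}; we borrow this idea but need none of their results. Lemma~\ref{lem:functoriality} is a special case of the fact that $i^*j_*$ is a specialization system \cite[Chapter~3]{Ayo07}, and comparing models through admissible blow-ups goes back to Raynaud. What this note adds is the observation that these ingredients, applied to the unit object on the scheme $W$, suffice for the whole theorem.

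\subsection*{AI disclosure}
This note was written by an AI model.

\section{Preliminaries}\label{sec:preliminaries}

Schemes and algebraic spaces are separated and of finite type over a field $k$. For a scheme $S$, let $\SH(S)$ be the symmetric monoidal $\infty$-category of motivic spectra over $S$, with unit $\one_S$. An \emph{algebra} is an object of $\CAlg(\SH(S))$. The unit is the initial algebra, the tensor product is the coproduct of algebras, and an algebra map is an equivalence as soon as its underlying map is one \cite[Section~3.2]{Lur17}. Pullback functors are symmetric monoidal, so each adjunction $f^*\dashv f_*$ lifts to algebras \cite[Section~7.3.2]{Lur17}. We write $\phi^\flat\colon A\to f_*B$ for the adjoint of $\phi\colon f^*A\to B$.

For a cartesian square of schemes
\[
\begin{CD}
T @>{d}>> W\\
@V{g}VV @VV{f}V\\
V @>{e}>> S,
\end{CD}
\]
the exchange map $\Ex\colon e^*f_*\to g_*d^*$ is by definition adjoint to the map $g^*e^*f_*\simeq d^*f^*f_*\to d^*$ given by the counit. Hence, for every $\phi\colon f^*A\to B$,
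\begin{equation}\label{eq:mate}
\Ex\circ e^*(\phi^\flat)\simeq(d^*\phi)^\flat\colon e^*A\longrightarrow g_*d^*B.
\end{equation}

We use five standard properties of $\SH$ on schemes. They go back to Morel--Voevodsky, Ayoub \cite{Ayo07}, and Cisinski--D\'eglise \cite{CD19}. An $\infty$-categorical reference is \cite[Theorem~1.1 and Section~6]{Hoy17}, with the trivial group.
\begin{enumerate}
\item[(S1)] \emph{Base change.} The map $\Ex$ is an equivalence if $e$ is smooth or $f$ is proper.
\item[(S2)] \emph{Projection formula.} If $f$ is proper, then $f_*\one\otimes E\to f_*f^*E$ is an equivalence for all $E$.
\item[(S3)] \emph{Localization.} If $i$ is a closed immersion with open complement $j$, then $i_*$ and $j_*$ are fully faithful, and $i_*i^!\to\id\to j_*j^*$ is a fiber sequence.
\item[(S4)] \emph{Homotopy invariance.} For $\pi\colon\A^1\to\Spec k$, the map $\one_k\to\pi_*\one_{\A^1}$ is an equivalence.
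\item[(S5)] \emph{Nisnevich separation.} The pullbacks along the members of a Nisnevich covering jointly detect equivalences.
\end{enumerate}
When $E$ is an algebra, the map in (S2) is induced by the algebra maps $f_*\one\to f_*f^*E$ and $E\to f_*f^*E$. It is therefore a map of $E$-algebras.

We also use two facts about algebraic spaces.
\begin{enumerate}
\item[(G1)] \emph{\'Etale neighborhoods.} For each point $x$ of an algebraic space $Z$, closed or not, there are an affine scheme $V$, an \'etale map $V\to Z$, and a point of $V$ above $x$ with the same residue field \cite[II, Theorem~6.4]{Knu71}.
\item[(G2)] \emph{Flattening.} Let $\Gamma\to S$ be a morphism from an integral algebraic space to an integral scheme that is an isomorphism over a nonempty open subset $S^\circ$. There is a blow-up $\widetilde S\to S$, with center disjoint from $S^\circ$, such that the strict transform of $\Gamma$ maps to $\widetilde S$ by an open immersion \cite[I, 5.7.11]{RG71}.
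\end{enumerate}

\begin{setup}\label{setup}
For spaces and morphisms over $\A^1=\A^1_k$, the subscripts $0$ and $\eta$ denote base change to $\{0\}$ and to $\Gm$. For any scheme $S$ over $\A^1$, we denote the two inclusions by $i\colon S_0\to S$ and $j\colon S_\eta\to S$, and we put
\[
N_S=i^*j_*\one_{S_\eta}\in\CAlg(\SH(S_0)),
\qquad
R=N_{\A^1}\in\CAlg(\SH(k)).
\]
\end{setup}

\begin{defn}\label{defn:modification}
Let $Z$ be an algebraic space over $\A^1$. A \emph{modification} of $Z$ is a proper $\A^1$-morphism $f\colon W\to Z$ such that $W$ is a scheme and $f_\eta$ is an isomorphism. A \emph{common modification} for two $k$-schemes $X$ and $X'$ consists of
\begin{enumerate}
\item algebraic spaces $Z$ and $Z'$, smooth over $\A^1$, with identifications $Z_0=X$ and $Z'_0=X'$;
\item one $\A^1$-scheme $W$ with modifications $f\colon W\to Z$ and $f'\colon W\to Z'$.
\end{enumerate}
\end{defn}

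\section{The augmentation}\label{sec:augmentation}

The algebra $R$ is defined at the origin. Homotopy invariance lets us evaluate it at the point $1$.

\begin{lem}\label{lem:augmentation}
There is an algebra map $\varepsilon\colon R\to\one_k$.
\end{lem}

\begin{proof}
Let $\pi\colon\A^1\to\Spec k$ be the projection, so that $\pi i=\id$. For $E\in\SH(\A^1)$, applying $\pi_*$ to the unit $E\to i_*i^*E$ gives
\[
r_E\colon\pi_*E\longrightarrow i^*E.
\]
This is a natural transformation of exact functors, and it is an algebra map when $E$ is an algebra. It is an equivalence for $E=\one$, since it is then left inverse to the equivalence in (S4). It is an equivalence for $E$ in the image of $i_*$, since $i_*$ is fully faithful. The fiber sequence $i_*i^!\one\to\one\to j_*\one$ shows that it is an equivalence for $E=j_*\one$ as well.

Thus $R\simeq\pi_*j_*\one_{\Gm}$ as algebras. Let $s\colon\Spec k\to\Gm$ be the point $1$. Since $\pi js=\id$, we may take for $\varepsilon$ the composite
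\[
R\simeq\pi_*j_*\one_{\Gm}\longrightarrow\pi_*j_*s_*\one_k\simeq\one_k.\qedhere
\]
\end{proof}

\section{Specialization}\label{sec:specialization}

Let $f\colon T\to S$ be a morphism of schemes over $\A^1$. The algebra $j^*f^*j_*\one\simeq f_\eta^*j^*j_*\one\simeq\one$ is initial. By adjunction, the space of algebra maps
\[
u_f\colon f^*j_*\one_{S_\eta}\longrightarrow j_*\one_{T_\eta}
\]
is therefore contractible. Restricting $u_f$ to $T_0$ gives an algebra map
\[
c_f=i^*u_f\colon f_0^*N_S\longrightarrow N_T.
\]
For composable morphisms $f$ and $g$, uniqueness forces $u_{fg}\simeq u_g\circ g^*u_f$, and hence
\begin{equation}\label{eq:composition}
c_{fg}\simeq c_g\circ g_0^*c_f.
\end{equation}

\begin{lem}\label{lem:functoriality}
Let $f\colon T\to S$ be a morphism of schemes over $\A^1$.
\begin{enumerate}
\item If $f$ is smooth, then $c_f\colon f_0^*N_S\to N_T$ is an equivalence.
\item If $f$ is a modification, then $c_f^\flat\colon N_S\to f_{0*}N_T$ is an equivalence.
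\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $u_f$ is the exchange map $f^*j_*\one\to j_*f_\eta^*\one$, so smooth base change applies.

(2) By \eqref{eq:mate}, the map $c_f^\flat$ is the composite
\begin{equation}\label{eq:proper}
i^*j_*\one\xrightarrow{\ i^*(u_f^\flat)\ }i^*f_*j_*\one\xrightarrow{\ \Ex\ }f_{0*}i^*j_*\one.
\end{equation}
Under $f_*j_*\simeq j_*f_{\eta*}$, uniqueness identifies $u_f^\flat$ with $j_*$ applied to $\one\to f_{\eta*}\one$. The first arrow is thus an equivalence because $f_\eta$ is an isomorphism. The second is one by proper base change.
\end{proof}

The next proposition is the main step. Its map $\theta$ is defined using only the schemes $W$, $W_0$, and $X$. The algebraic space $Z$ serves to provide charts on which $\theta$ is seen to be invertible.

\begin{prop}[Computation on a modification]\label{prop:main}
Let $Z$ be an algebraic space, smooth over $\A^1$, whose zero fiber is a scheme $p\colon X\to\Spec k$. Let $f\colon W\to Z$ be a modification, and let $w\colon W\to\A^1$ be the structure map. Then the algebra map
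\[
\theta\colon p^*R\longrightarrow f_{0*}N_W
\]
adjoint to $c_w\colon f_0^*p^*R=w_0^*R\to N_W$ is an equivalence.
\end{prop}

\begin{proof}
Let $e\colon V\to Z$ be \'etale, with $V$ an affine scheme. By (G1), the resulting maps $e_0\colon V_0\to X$ form a Nisnevich covering. By (S5), it suffices to show that each $e_0^*\theta$ is an equivalence.

Write $v\colon V\to\A^1$ for the structure map, which is smooth. The fiber product $T=W\times_ZV$ is a scheme, since $W$ and $V$ are schemes. Its projection $d\colon T\to W$ is \'etale, its projection $g\colon T\to V$ is a modification, and $wd=vg$. Using the cartesian square of schemes $T_0=W_0\times_XV_0$, form the composite
\[
v_0^*R=e_0^*p^*R
\xrightarrow{\ e_0^*\theta\ }e_0^*f_{0*}N_W
\xrightarrow{\ \Ex\ }g_{0*}d_0^*N_W
\xrightarrow{\ g_{0*}c_d\ }g_{0*}N_T.
\]
The last two arrows are equivalences, by smooth base change and Lemma~\ref{lem:functoriality}(1). By \eqref{eq:mate} and \eqref{eq:composition}, the whole composite is adjoint to
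\[
c_d\circ d_0^*c_w\simeq c_{wd}=c_{vg}\simeq c_g\circ g_0^*c_v.
\]
It is therefore $c_g^\flat\circ c_v$, which is an equivalence by the two parts of Lemma~\ref{lem:functoriality}. Hence $e_0^*\theta$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a common modification, and let $w\colon W\to\A^1$ be the structure map. Make $w_{0*}N_W$ an $R$-algebra through the map $R\to w_{0*}N_W$ adjoint to $c_w$. This $R$-algebra depends only on the $\A^1$-scheme $W$. The projection formula and Proposition~\ref{prop:main} give equivalences
\[
p_*\one_X\otimes R\xrightarrow{\ \simeq\ }p_*p^*R\xrightarrow{\ p_*\theta\ }p_*f_{0*}N_W=w_{0*}N_W.
\]
Both are maps of $R$-algebras. For the second, this holds because adjunctions compose: the composite $R\to p_*p^*R\to w_{0*}N_W$ is adjoint to $c_w$. The same reasoning applies to $f'$, so
\[
p'_*\one_{X'}\otimes R\simeq w_{0*}N_W\simeq p_*\one_X\otimes R
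\]
as $R$-algebras. Now take the pushout along the map $\varepsilon\colon R\to\one_k$ of Lemma~\ref{lem:augmentation}. Since $(B\otimes R)\otimes_R\one_k\simeq B$ for every algebra $B$, we obtain $p'_*\one_{X'}\simeq p_*\one_X$ in $\CAlg(\SH(k))$.
\end{proof}

\begin{rem}
This remark is not needed for Theorem~\ref{thm:A}. Wu also compares the special fibers of any two smooth proper algebraic spaces over a smooth pointed $k$-curve $(C,0)$ that agree over $C\setminus\{0\}$ and whose special fibers are schemes. There the general fiber need not be a scheme. If one grants (S1) for algebraic spaces \cite{Cho24}, our argument covers this case too. Shrink $C$ and view it over $\A^1$ through an \'etale coordinate vanishing only at $0$, so that $N_C\simeq R$. For such a family $q\colon Z\to C$, with special fiber $p\colon X\to\Spec k$, Lemma~\ref{lem:functoriality}(1) and the factorization \eqref{eq:proper} give equivalences of $R$-algebras
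\[
p_*\one_X\otimes R\simeq p_*N_Z\simeq i^*j_*q_{\eta*}\one.
\]
The last term depends only on the punctured family, and $\varepsilon$ again cancels $R$.
\end{rem}

\section{Birational hyper-K\"ahler varieties}\label{sec:HK}

Let $k=\C$, and let $X$ and $X'$ be as in Theorem~\ref{thm:A}. By \cite[Proposition~2.1]{Rie14}, there are a smooth connected curve $C$, a closed point $0\in C$, and integral algebraic spaces $Z$ and $Z'$ over $C$, separated and of finite type, with the following properties:
\begin{enumerate}
\item[(R1)] the fibers of $Z$ and $Z'$ at $0$ are $X$ and $X'$;
\item[(R2)] there is an isomorphism $\gamma\colon Z_U\to Z'_U$ over $U=C\setminus\{0\}$;
\item[(R3)] the morphism $Z\to C$ is smooth and projective; in particular, $Z$ is a scheme.
\end{enumerate}
Property (R3) is part of the construction in the proof of that proposition, where $Z$ is pulled back from the universal family over a Hilbert scheme and $C$ is shrunk to make it smooth.

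\begin{prop}\label{prop:geometry}
The varieties $X$ and $X'$ admit a common modification.
\end{prop}

\begin{proof}
The integral space $Z'$ dominates the smooth curve $C$, so it is flat over $C$. Its fibers are smooth by (R1)--(R3), so $Z'\to C$ is smooth. Choose a uniformizer $t$ at $0$, and shrink $C$ until $t\colon C\to\A^1$ is \'etale and vanishes only at $0$. Then $Z$ and $Z'$ are smooth over $\A^1$, with zero fibers $X$ and $X'$.

Let $\Gamma\subset Z\times_CZ'$ be the reduced closure of the graph of $\gamma$. Both of its projections are isomorphisms over $U$, and $\Gamma\to Z'$ is proper by (R3). By (G2), there is a blow-up $f\colon W\to Z$, with center supported on $X$, such that the strict transform $W'$ of $\Gamma$ is an open subscheme of $W$. The map $f$ and the composite $f'\colon W'\to\Gamma\to Z'$ are modifications, and $W'_\eta=W_\eta$. It remains to see that the open subscheme $W'_0\subset W_0$ is all of $W_0$.

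It is closed, because it is proper over the projective variety $X'$. It is nonempty, because $f'$ is proper and dominant, hence surjective. Finally, $W_0$ is connected. Indeed, $f$ is a projective birational morphism onto a normal variety, so its fibers are connected by Zariski's connectedness theorem, and $X$ is connected. Therefore $W'=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:geometry} and Theorem~\ref{thm:B} provide the equivalence $a$.

For K-theory we use \cite[Theorems~1.3(1) and~1.7]{Hoy20}. There is an algebra $\KGL\in\CAlg(\SH(\C))$ such that, for every smooth quasi-projective $q\colon Y\to\Spec\C$, the mapping spectrum $\map(\one_Y,q^*\KGL)$ is equivalent to $\K(Y)$ as an $E_\infty$-algebra. By adjunction and (S2), we get equivalences of $E_\infty$-algebras
\[
\K(X)\simeq\map(\one_\C,p_*p^*\KGL)\simeq\map(\one_\C,p_*\one_X\otimes\KGL),
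\]
and likewise for $X'$. The lax symmetric monoidal functor $\map(\one_\C,-\otimes\KGL)$ thus sends $a$ to an equivalence of $E_\infty$-algebras $\K(X')\simeq\K(X)$. On homotopy groups, this is an isomorphism of graded rings $\K_*(X')\cong\K_*(X)$.
\end{proof}

\end{document}
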